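# Dimension-free Harnack inequalities of every order for multiplicative noise, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner and Wang proved a log-Harnack inequality for stochastic equations in Hilbert space with multiplicative noise. The stronger Harnack inequality with power $p$ was later obtained for noise coefficients of bounded oscillation, but only for $p$ above a threshold. We remove the threshold. Under a two-sided ellipticity bound we find the best possible constant for every $p>1$. We also prove power Harnack inequalities for unbounded Lipschitz noise coefficients and for the stochastic heat equation with multiplicative space-time white noise.

## 1. Introduction

### 1.1 Setting

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. On a separable Hilbert space $H$ consider
$$dX_t=(AX_t+F(X_t))\,dt+\sigma(X_t)\,dW_t,\qquad P_Tf(x)=\mathbb E f(X_T^x).\tag{1.1}$$

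**Setting I (Röckner–Wang [RW]).** Here $U=H$ has an orthonormal basis $(e_i)$, with linear span $E$. We have $Ae_i=-\lambda_ie_i$ with $\lambda_i\ge0$, and $\sigma=\sigma_0+\sigma_1$, where $\sigma_0e_i=q_ie_i$, $q_i>0$ and $\sum q_i^2/(1+\lambda_i)<\infty$. The map $F$ is Lipschitz, and $\sigma_1$ is a Lipschitz map into the Hilbert–Schmidt operators. Solutions are mild solutions.

**Setting II (Wang [W11]).** Here $H=E=\mathbb R^d$, $A=0$ and $\sigma_0=I$. The coefficients $F,\sigma$ may depend measurably on time. They are locally bounded and locally Lipschitz in space, uniformly on $[0,T]$, and solutions do not explode.

Put $|x|_0=|\sigma_0^{-1}x|\in[0,\infty]$. In both settings we assume that for some $K\in\mathbb R$ and all $x,y,h\in E$,
$$\begin{gathered}2\langle F(x)-F(y),\sigma_0^{-2}(x-y)\rangle+\|\sigma_0^{-1}(\sigma(x)-\sigma(y))\|_{HS}^2\le K|x-y|_0^2,\\ |\sigma(x)^*h|\ge|\sigma_0h|.\end{gathered}\tag{1.2}$$
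In Setting I these are the hypotheses (H1)–(H4) of [RW], with the diffusion matrix written as $\sigma\sigma^*$, as in [Z]. In Setting II a general ellipticity constant reduces to $1$ by scaling space.

Let $\ell(t)=\ell_K(t)=\int_0^te^{-Ks}ds$. We study the inequality
$$(P_Tf(x))^p\le P_Tf^p(y)\,\exp\Big(C\,\frac{|x-y|_0^2}{2\ell(T)}\Big)\quad\text{for all bounded Borel } f\ge0.\tag{H}$$

### 1.2 Previously known results

Inequalities of type (H) go back to Wang [W97]. They hold for all $p>1$ under a Bakry–Émery curvature bound (in the intrinsic metric), and for additive noise, where $C=p/(p-1)$. For multiplicative noise without a curvature bound, the best results I know are these.

1. Röckner and Wang [RW, Theorem 1.1] proved in Setting I that
$$P_T\log f(x)\le\log P_Tf(y)+\frac{|x-y|_0^2}{2\ell(T)}.\tag{1.3}$$
See [W11] and [AC] for other proofs in finite dimensions.

2. Wang [W11, Theorem 1.1] in $\mathbb R^d$, and S.-Q. Zhang [Z] in Hilbert space, proved (H) under condition (b) below, but only for $p>(1+\delta)^2$. Their constant is
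$$C_W=\frac{\sqrt p(\sqrt p-1)}{2\delta_p(\sqrt p-1-\delta_p)}>2,\qquad \delta_p=\max\Big\{\delta,\frac{\sqrt p-1}2\Big\}.$$
A lower threshold on $p$ persists in later work, for example [HW] and [HKR, Lemma 2.9].

3. For multiplicative space-time white noise, Wang and T. Zhang [WZ] proved a log-Harnack inequality. For white noise I know power inequalities only in the additive case, as in [TZ].

### 1.3 New results

For $\kappa\ge1$ put $\beta=(\kappa+\sqrt{\kappa^2-1})^2$ and $p_*=(1+\beta)/2=\kappa^2+\kappa\sqrt{\kappa^2-1}$. For $p>1$ define
$$C(p,\kappa)=\begin{cases}\dfrac p{p-\kappa^2},&p\ge p_*,\\[3mm] \dfrac{4\beta p}{\beta^2-1}\left(\dfrac{p(\beta-1)}{(p-1)(\beta+1)}\right)^{\beta},&p<p_*.\end{cases}$$

**Theorem 1.** *In Setting I or II, assume (1.2). Let $T>0$, and let $x,y\in H$ satisfy $r=|x-y|_0<\infty$. The conditions below are imposed for all $x',y',h\in E$.*

**(a)** *If $|\sigma(x')^*h|\le\kappa|\sigma_0h|$, then (H) holds for every $p>1$ with $C=C(p,\kappa)$.*

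**(b)** *If $|(\sigma(x')-\sigma(y'))^*\sigma_0^{-2}(x'-y')|\le\delta|x'-y'|_0$ for some $\delta>0$, then (H) holds for every $p>1$ with*
$$C=4\Big(1+\frac2\delta\Big)\exp\frac{4\delta(\delta+2)}{p-1}.$$
*For $p>(1+\delta)^2$ it also holds with $C=p/(p-(1+\delta)^2)$, which is smaller than $C_W$.*

**(c)** *If $|(\sigma(x')-\sigma(y'))^*\sigma_0^{-2}(x'-y')|\le L|x'-y'|_0^2$ for some $L>0$, then (H) holds for every $p>(1+Lr)^2$. For any $a>r$ with $(1+La)^2<p$ one may take*
$$C=\frac p{p-(1+La)^2}\cdot\frac1{1-(r/a)^{1/(L^2\ell(T))}}.$$

Each part implies (1.3) with its exact constant. Indeed, apply (H) to $f^{1/p}$, use Jensen's inequality and let $p\to\infty$, taking $a=p^{1/4}$ in (c).

Part (c) allows $\sigma$ to grow linearly. It needs no assumption beyond those of [RW] when $\sigma_0$ and $\sigma_0^{-1}$ are bounded. By (1.2), its hypothesis also holds whenever $F$ is Lipschitz for $|\cdot|_0$.

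**Theorem 2 (optimality).** *Let $p>1$, $\kappa\ge1$, $K\in\mathbb R$, $T>0$ and $C<C(p,\kappa)$. There is a time-homogeneous equation on $\mathbb R^2$ with Lipschitz coefficients, $A=0$ and $\sigma_0=I$, satisfying (1.2) and (a), for which (H) fails at some $x,y$.*

So the best constant blows up like $(p-1)^{-\beta}$ as $p\downarrow1$, and the classical rate $(p-1)^{-1}$ is false for every $\kappa>1$. Also $C(p,\kappa)\to\infty$ as $\kappa\to\infty$. Hence (1.2) alone cannot give (H) with a constant depending only on $p,K,T$.

**Setting III (as in [WZ], with $\sigma$ bounded).** Here $e^{tA}$ is any $C_0$ contraction semigroup, $F:H\to H$ is measurable, and $\sigma:H\to L(U,H)$ is strongly measurable. Instead of (1.2), assume that for some $\lambda>0$, $\kappa\ge1$ and all $x,y,h\in H$, $t>0$,
$$\lambda|h|\le|\sigma(x)^*h|\le\kappa\lambda|h|,\qquad\int_0^t\|e^{sA}\sigma(0)\|_{HS}^2\,ds<\infty,$$
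$$|e^{tA}(F(x)-F(y))|\le k_1(t)|x-y|,\qquad\|e^{tA}(\sigma(x)-\sigma(y))\|_{HS}\le k_2(t)|x-y|,$$
where $\eta(t):=\int_0^tk_1+(\int_0^tk_2^2)^{1/2}<\infty$.

**Theorem 3.** *In Setting III let $0<t\le T$ satisfy $\eta(t)<1$, and put $M=1/(1-\eta(t))$. For all $p>1$, $x,y\in H$ and bounded Borel $f\ge0$,*
$$(P_Tf(x))^p\le P_Tf^p(y)\exp\Big(M^2\,C(p,M\kappa)\,\frac{|x-y|^2}{2\lambda^2t}\Big).$$

Since $\eta(t)\to0$ as $t\to0$, this covers every $T>0$.

**Example.** Consider $\partial_tX=\Delta X+b(X)+\phi(X)\dot W$ on $(0,1)$, with Dirichlet conditions and space-time white noise. Let $b,\phi$ be Lipschitz with $\lambda\le\phi\le\kappa\lambda$, and let $H=U=L^2(0,1)$. The eigenfunctions are bounded by $\sqrt2$, and $2\sum_{n\ge1}e^{-2\pi^2n^2t}\le(2\pi t)^{-1/2}$. So Theorem 3 applies with $k_1=\mathrm{Lip}(b)$ and $k_2(t)=\mathrm{Lip}(\phi)(2\pi t)^{-1/4}$.

**Consequences.** Write $c(x,y)$ for the exponent in any of these inequalities, and let $q=p/(p-1)$. By duality, the Rényi divergence of order $q$ of $P_T(x,\cdot)$ from $P_T(y,\cdot)$ is at most $c(x,y)$.

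In Theorem 1(a), (b) and Theorem 3, let $\mu$ be an invariant probability measure with $\mu\{c(x,\cdot)<\infty\}>0$. Multiplying by $e^{-c(x,y)}$ and integrating in $y$ gives
$$\Big\|\frac{dP_T(x,\cdot)}{d\mu}\Big\|_{L^q(\mu)}\le\Big(\int e^{-c(x,y)}\mu(dy)\Big)^{-1/p}\qquad\text{for every }q\in(1,\infty).$$
The corresponding bound in [RW] is in $L\log L$, and the one in [Z] covers a bounded range of $q$.

No optimality is claimed for the constants in Theorem 1(b), (c) or Theorem 3.

### 1.4 Method

The proofs in [W11, Z] use one coupling by change of measure [ATW] for all $f$, and they need exponential moments of its cost. We keep Wang's idea of a drift that is singular at the coupling time. However, we first tilt the measure by $f$, using Föllmer's drift [F] as in the Boué–Dupuis formula [BD]. Then only second moments are needed, and the coupling time can be chosen to depend on $f$. This choice removes the threshold.

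The resulting deterministic problem, and its power-law extremal, are akin to the weak reverse Hölder inequality and the counterexample used by Cannarsa and Cardaliaguet [CC] for Hamilton–Jacobi equations.

## 2. An entropy lemma

In this section we work in Setting II or III. We use the standard stochastic calculus of [DPZ].

In Setting III, a *solution* is a predictable mild solution whose moments of every order are bounded on compact time intervals. The Burkholder and Minkowski inequalities show that, on time intervals of length $t$, the mild map is Lipschitz for the norm $\sup_s\|\cdot\|_{L^m}$, $m\ge2$, with constant $c_m\eta(t)$. The contraction principle therefore gives existence, uniqueness, uniqueness in law, and Lipschitz dependence on the initial value in $L^2$.

By approximation in $L^1(P_T(x,\cdot)+P_T(y,\cdot))$, it suffices to prove our inequalities for bounded Lipschitz $f$ with $\inf f>0$. Fix such an $f$ and $x\neq y$. Write $X=X^x$, and let $(\mathcal F_t)$ be the augmented filtration of $W$.

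The martingale $Z_t=\mathbb E[f(X_T)\mid\mathcal F_t]/P_Tf(x)$ lies between two positive constants. By martingale representation, $dZ_t=Z_t\langle u_t,dW_t\rangle$ with $u$ predictable and $\mathbb E\int_0^T|u|^2<\infty$. Put
$$\mathbb Q=Z_T\mathbb P,\qquad B_t=W_t-\int_0^tu_s\,ds,\qquad \|\cdot\|=\|\cdot\|_{L^2(\mathbb Q)},\qquad w(t)=\|u_t\|.$$
Under $\mathbb Q$, $B$ is a cylindrical Wiener process. Since $\log Z_T=\int_0^T\langle u,dB\rangle+\frac12\int_0^T|u|^2$, we have
$$\log P_Tf(x)=\mathbb E_{\mathbb Q}\log f(X_T)-\frac12\int_0^Tw^2.\tag{2.1}$$

**Lemma 4.** *Let $\tau\in(0,T]$ be deterministic and let $v$ be predictable. Let $Y$ solve (1.1) on $[0,\tau)$, with $Y_0=y$ and with $dW$ replaced by $dB+v\,dt$. Suppose that $\|X_s-Y_s\|\to0$ as $s\uparrow\tau$, and that for some constant $c_0$,*
$$\int_0^\tau\|v_t\|^2dt+\int_\tau^Tw^2\le p\int_0^Tw^2+c_0.$$
*Then $(P_Tf(x))^p\le e^{c_0/2}P_Tf^p(y)$.*

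*Proof.* Fix $s<\tau$. Let $\bar Y=Y$ on $[0,s]$, and continue $\bar Y$ on $[s,T]$ as the solution of (1.1) driven by $W$. Thus $\bar Y$ is driven by $dB+\bar v\,dt$, where $\bar v=v1_{[0,s]}+u1_{(s,T]}$.

We have $\mathbb E|X_T-\bar Y_T|^2\le c_T\mathbb E|X_s-Y_s|^2$ with $c_T$ independent of $s$. In Setting II this follows from (1.2) and Itô's formula, which also rule out explosion of $\bar Y$. Since $Z_T$ and $1/Z_T$ are bounded,
$$\|X_T-\bar Y_T\|\to0\quad\text{as }s\uparrow\tau.\tag{2.2}$$

Let $\zeta_n=T\wedge\inf\{t:\int_0^t|\bar v|^2\ge n\}$ and
$$\mathcal E_n=\exp\Big(-\int_0^{\zeta_n}\langle\bar v,dB\rangle-\frac12\int_0^{\zeta_n}|\bar v|^2\Big).$$
Under $\mathcal E_n\mathbb Q$, the process $B_t+\int_0^{t\wedge\zeta_n}\bar v$ is a cylindrical Wiener process. Let $Y^n$ be the solution from $y$ driven by it.

By local pathwise uniqueness, $Y^n_T=\bar Y_T$ on $\{\zeta_n=T\}$. In Setting III this is the contraction estimate applied to $1_{\{t\le\zeta_n\}}(Y^n_t-\bar Y_t)$ in $L^2(\mathcal E_n\mathbb Q)$. The norms involved are bounded because $\mathcal E_n$ has all moments.

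Uniqueness in law and Jensen's inequality give
$$\log P_Tf^p(y)=\log\mathbb E_{\mathbb Q}[\mathcal E_nf^p(Y^n_T)]\ge p\,\mathbb E_{\mathbb Q}\log f(Y^n_T)-\frac12\int_0^T\|\bar v_t\|^2dt.$$
Let $n\to\infty$, so that $\mathbb Q(\zeta_n=T)\to1$. Then let $s\uparrow\tau$. By (2.2), the hypothesis and (2.1),
$$\log P_Tf^p(y)\ge p\,\mathbb E_{\mathbb Q}\log f(X_T)-\frac p2\int_0^Tw^2-\frac{c_0}2=p\log P_Tf(x)-\frac{c_0}2.\qquad\square$$

## 3. Choosing the coupling time

We will use the following case of the Cauchy–Schwarz inequality:
$$(bs+t)^2\le ps^2+\frac p{p-b^2}\,t^2\qquad(p>b^2).\tag{3.1}$$

**Lemma 5.** *Let $r>0$, $p>1$ and $0\le w\in L^2(0,T)$. Put $(\chi,c)=(0,\kappa)$ in case (a) and $(\chi,c)=(1,\delta)$ in case (b). Let $C$ be a constant listed for that case in Theorem 1. Then there are $\tau\in(0,T]$, a function $0\le z\in L^2(0,\tau)$ and an absolutely continuous $\rho$ on $[0,\tau]$ such that*
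$$\rho'=\tfrac K2\rho+cw-z,\qquad\rho(0)=r,\qquad\rho>0\text{ on }[0,\tau),\qquad\rho(\tau)=0,\tag{3.2}$$
$$\int_0^\tau(\chi w+z)^2+\int_\tau^Tw^2\le p\int_0^Tw^2+\frac{Cr^2}{\ell(T)}.\tag{3.3}$$

*Proof.* Put $s=\ell(t)/\ell(T)$ and $j=(ds/dt)^{1/2}$. Substitute
$$w(t)=j(t)\hat w(s),\qquad z(t)=j(t)\hat z(s),\qquad\rho(t)=\hat\rho(s)/j(t).$$
The integrals in (3.3) are unchanged. The equation becomes $\hat\rho'=c\hat w-\hat z$ with $\hat\rho(0)=r/\sqrt{\ell(T)}$. So we may assume $K=0$ and $T=1$.

**Step 1: large $p$.** If $p>(\chi+c)^2$, take $\tau=1$, $z=r+cw$ and $\rho(t)=r(1-t)$. By (3.1), inequality (3.3) holds with $C=p/(p-(\chi+c)^2)$. This gives case (a) for $p\ge p_*$, and the second constant in case (b).

**Step 2: a Hardy inequality.** Put $\alpha=1/\beta$ and $\theta=(1+\alpha)/2$. Then
$$\theta^2=\kappa^2\alpha,\qquad p_*=\theta/\alpha.$$
Let $1<p<p_*$. Define $t_0\in(0,1)$ by the first identity below. The second follows by substitution:
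$$t_0^\alpha=\frac{(p-1)\theta}{p(1-\theta)},\qquad C(p,\kappa)=\frac{p\alpha}{\theta(1-\theta)t_0}.\tag{3.4}$$
For $R\in H^1(0,1)$ with $R(0)=r$, set
$$\Phi_R(t)=\frac{R(t)^2}t-\frac1{\kappa^2}\Big(\int_0^tR'^2+(p-1)\int_0^1R'^2\Big),\qquad 0<t\le1.$$
This function is continuous and tends to $+\infty$ at $0$. We claim that
$$\min\Phi_R\le C(p,\kappa)\,r^2.\tag{3.5}$$

Let $G=p$ on $[0,t_0]$ and $G(t)=p(t_0/t)^\alpha$ on $[t_0,1]$. Let $\nu$ have density $-G'$ on $(t_0,1)$ and an atom at $1$ of mass
$$G(1)-(p-1)=\frac{(p-1)\alpha}{1-\theta}.$$
Then $\nu$ is a probability measure and $p-1+\nu([t,1])=G(t)$. By Fubini's theorem,
$$\int\Phi_R\,d\nu=\int\frac{R(t)^2}t\,\nu(dt)-\frac1{\kappa^2}\int_0^1GR'^2.$$

On $[t_0,1]$ put $g(t)=\alpha G(t)/(\theta t)$. Then $g(1)=\nu(\{1\})$, $g'=-2\alpha G/t^2$ and $\kappa^2g^2/G=\alpha G/t^2$. Hence
$$(gR^2)'\le\Big(g'+\frac{\kappa^2g^2}G\Big)R^2+\frac{GR'^2}{\kappa^2}=\frac{G'R^2}t+\frac{GR'^2}{\kappa^2}.$$
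Integrating over $[t_0,1]$ gives
$$\int\Phi_R\,d\nu\le g(t_0)R(t_0)^2-\frac p{\kappa^2}\int_0^{t_0}R'^2.$$
By Cauchy–Schwarz, $R(t_0)^2\le\frac{r^2}{1-\theta}+\frac{t_0}\theta\int_0^{t_0}R'^2$. Since $g(t_0)t_0/\theta=p/\kappa^2$ and $g(t_0)/(1-\theta)=C(p,\kappa)$, claim (3.5) follows.

**Step 3: case (a) with $p<p_*$.** Let $R(t)=r+\kappa\int_0^tw$. We want $\rho(t)=R(t)-zt$ with $z$ constant, and we must ensure that $\rho$ does not vanish before $\tau$. Put
$$m(t)=\min_{0<s\le t}\frac{R(s)}s,\qquad S(t)=t\,m(t),\qquad S(0)=r.$$
Then $r\le S\le R$. The function $S$ is continuous on $[0,1]$ and locally absolutely continuous on $(0,1]$.

On $\{S=R\}$ we have $S'=R'$ almost everywhere. On a component of $\{S<R\}$ with endpoints $t_1<t_2$, the function $m$ is constant. There $S$ is linear and increasing, with $S(t_1)=R(t_1)$ and $S(t_2)\le R(t_2)$. So $\int_{t_1}^{t_2}S'^2\le\int_{t_1}^{t_2}R'^2$. It follows that $S\in H^1(0,1)$, and that
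$$\Phi_R(t)\le\Phi_S(t)\quad\text{whenever }S(t)=R(t).$$

Let $\tau$ be the smallest minimizer of $\Phi_S$. If $m(t)=m(\tau)$ for some $t<\tau$, then
$$\Phi_S(\tau)-\Phi_S(t)=(1-\kappa^{-2})\,m(\tau)^2(\tau-t)\ge0,$$
contrary to the choice of $\tau$. Hence $R(t)/t\ge m(t)>m(\tau)$ for all $0<t<\tau$. This forces $m(\tau)=R(\tau)/\tau$.

Take $z=m(\tau)$ and $\rho(t)=R(t)-zt$. Then (3.2) holds. By (3.5) applied to $S$,
$$\tau z^2+\int_\tau^1w^2-p\int_0^1w^2=\Phi_R(\tau)\le\Phi_S(\tau)\le C(p,\kappa)r^2.$$

**Step 4: case (b) with any $p>1$.** Let $R(t)=r+\delta\int_0^tw$. Let $\tau$ minimize $R(t)^2/t$ on $(0,1]$, with minimum value $m_0$. Take $z=R(\tau)/\tau=\sqrt{m_0/\tau}$ and $\rho(t)=R(t)-zt$. For $0<t<\tau$ we have $R(t)\ge\sqrt{m_0t}>zt$, so (3.2) holds. Moreover,
$$\int_0^\tau(w+z)^2+\int_\tau^1w^2-p\int_0^1w^2\le\Big(1+\frac2\delta\Big)m_0-(p-1)\int_0^1w^2.\tag{3.6}$$

Put $N=4\delta(\delta+2)/(p-1)$. If $m_0\le4r^2e^N$, then (3.6) gives (3.3).

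Otherwise let $t_1=4r^2/m_0<e^{-N}$ and $g(t)=\frac12\sqrt{m_0/\max(t,t_1)}$. Integrating by parts and using $R(t)\ge\sqrt{m_0t}$, we get
$$\int_0^1R'g=R(1)g(1)-rg(0)-\int_{t_1}^1Rg'\ge\frac{m_0}4\Big(1+\log\frac1{t_1}\Big)=\int_0^1g^2.$$
By Cauchy–Schwarz, $\delta^2\int_0^1w^2=\int_0^1R'^2\ge\int_0^1g^2\ge m_0N/4$. So the right side of (3.6) is at most $0$. $\square$

## 4. Proof of Theorem 1

### 4.1 Setting II

We keep the notation of Section 2 and suppress the time variable in the coefficients. By (1.2), $\sigma^\dagger=\sigma^*(\sigma\sigma^*)^{-1}$ is a right inverse of $\sigma$ with norm at most $1$.

Write $D=X-Y$. For $\chi\in\{0,1\}$ and a rate $\gamma\ge0$ specified below, consider
$$dY=(F(Y)+\gamma D)\,dt+\sigma(Y)(dB+\chi u\,dt),\qquad Y_0=y.\tag{4.1}$$
This is the equation of Lemma 4 with
$$v=\chi u+\gamma\,\sigma^\dagger(Y)D,\qquad |v|\le\chi|u|+\gamma|D|.\tag{4.2}$$
In each case the coefficients of (4.1) are locally Lipschitz on their domain, with constants that are almost surely locally integrable in time. So (4.1) has a unique maximal solution. Below, $\mathcal M$ denotes a local $\mathbb Q$-martingale that may change from line to line.

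**Cases (a) and (b).** Take $\chi,c,\tau,z,\rho$ from Lemma 5, and let $\gamma=z/\rho$ on $[0,\tau)$. Recall that $dX=F(X)\,dt+\sigma(X)(dB+u\,dt)$. In both cases the hypothesis gives
$$|(\sigma(X)-\chi\sigma(Y))^*D|\le c|D|.$$
By Itô's formula and (1.2),
$$d|D|^2\le\big((K-2\gamma)|D|^2+2c|D||u|\big)dt+d\mathcal M.$$
Put $V=|D|/\rho$. By (3.2),
$$dV^2\le\frac{2c}\rho\big(V|u|-wV^2\big)dt+d\mathcal M\le\frac c\rho\Big(\frac{|u|^2}w-wV^2\Big)dt+d\mathcal M.$$
Here $|u|^2/w$ is read as $0$ at times when $w=0$, since then $u=0$ almost surely.

Let $I(t)=\exp\int_0^tcw/\rho$, and let $\zeta_n$ be the first time that $|X|+|Y|\ge n$. Since $\mathbb E_{\mathbb Q}|u_t|^2=w(t)^2$, for $t<\tau$ we obtain
$$\mathbb E_{\mathbb Q}\big[(IV^2)(t\wedge\zeta_n)\big]\le1+\int_0^t\frac{Icw}\rho=I(t).$$
As $X$ does not explode, Fatou's lemma shows that $Y$ does not explode before $\tau$, and that $\|D_t\|\le\rho(t)$.

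Thus $\|D_t\|\to0$ as $t\uparrow\tau$, and $\|v_t\|\le\chi w(t)+z(t)$ by (4.2). Lemma 4 and (3.3) give (H).

**Case (c).** Here a barrier keeps $|D|$ below $a$. Let $\varepsilon=1/(2L^2\ell(T))$. For $0\le q<a^2$ put
$$g(q)=\frac1{1-(q/a^2)^\varepsilon},\qquad\psi(q)=\int_0^qg.$$
Then $qg'=\varepsilon g(g-1)$ and $q\le\psi(q)\le qg(q)$. Also $\psi(q)\to\infty$ as $q\uparrow a^2$. Because $qg'(q)\to0$ as $q\to0$, the function $h\mapsto\psi(|h|^2)$ is $C^2$ on the open ball of radius $a$.

Let $\xi(t)=\ell(T-t)$. Then $\xi\le\ell(T)$ and $-\xi'=1-K\xi>0$. Write $q=|D|^2$ and $g=g(q)$. In (4.1) take $\chi=1$, $\tau=T$ and
$$\gamma=L|u|+g/\xi,$$
up to the time when $|D|$ reaches $a$.

The hypothesis gives $|(\sigma(X)-\sigma(Y))^*D|\le Lq$. By Itô's formula and (1.2), the drift of $\psi(q)$ is at most
$$gq\,(K+2L|u|-2\gamma)+2L^2q^2g'\le gq\Big(K-\frac{2g}\xi+\frac{g-1}\xi\Big).$$
Using $\psi\le gq$ and $1-K\xi>0$, we find
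$$d\,\frac{\psi(q)}\xi\le\frac{gq(K\xi-1-g)+\psi(q)(1-K\xi)}{\xi^2}\,dt+d\mathcal M\le-\frac{g^2q}{\xi^2}\,dt+d\mathcal M.$$
Localize and apply Fatou's lemma. Since $\psi$ blows up at $a^2$, $|D|$ does not reach $a$ before $T$. For $t<T$,
$$\mathbb E_{\mathbb Q}\Big[\frac{\psi(q_t)}{\xi(t)}+\int_0^t\frac{g^2q}{\xi^2}\Big]\le\frac{r^2g(r^2)}{\ell(T)}.$$
In particular $\|D_t\|\to0$ as $t\uparrow T$.

By (4.2), $|v|\le(1+La)|u|+g\sqrt q/\xi$. So (3.1) gives
$$\int_0^T\|v_t\|^2dt\le p\int_0^Tw^2+\frac p{p-(1+La)^2}\cdot\frac{r^2g(r^2)}{\ell(T)}.$$
Lemma 4 now gives (H).

### 4.2 Setting I

We use Galerkin approximation as in [RW], but we do not project the noise. This preserves the ellipticity bounds. Let $\pi_n$ be the projection onto $H_n=\mathrm{span}(e_1,\dots,e_n)$, and solve
$$dX^n=(AX^n+\pi_nF(X^n))\,dt+\pi_n\sigma(X^n)\,dW,\qquad X_0^n=\pi_nx.$$
The process $\sigma_0^{-1}X^n$ solves an equation on $H_n$ with the Lipschitz coefficients
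$$F^{(n)}(z)=Az+\sigma_0^{-1}\pi_nF(\sigma_0z),\qquad\sigma^{(n)}(z)=\sigma_0^{-1}\pi_n\sigma(\sigma_0z).$$
For $h\in H_n$ we have $\sigma^{(n)}(z)^*h=\sigma(\sigma_0z)^*\sigma_0^{-1}h$. Also $A\le0$, and $\pi_n$ commutes with $\sigma_0$. So this equation is in Setting II, and it satisfies (1.2) and the relevant condition (a), (b) or (c) with the same constants.

We have $|\pi_n(x-y)|_0\le r$, and all our exponents increase with $r$. By Section 4.1, the laws of $X^n_T$ started from $\pi_nx$ and $\pi_ny$ satisfy the desired inequality.

The constant term $\sigma_0$ cancels in the mild equation for $X^n-\pi_nX$. Therefore
$$\mathbb E|X^n_t-X_t|^2\le\mathbb E|(1-\pi_n)X_t|^2+c_T\int_0^t\mathbb E|X_s^n-X_s|^2ds.$$
Gronwall's lemma and dominated convergence give $X^n_T\to X_T$ in $L^2$, and the same holds from $y$. The inequality passes to the limit for bounded Lipschitz $f\ge0$, and hence holds for all bounded Borel $f\ge0$. $\square$

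## 5. Proof of Theorem 3

By the semigroup property and the inequality $(P_{T-t}f)^p\le P_{T-t}f^p$, we may assume $t=T$. Replacing $X$ by $X/\lambda$, we may assume $\lambda=1$. Put $r=|x-y|$ and keep the notation of Section 2.

Apply case (a) of Lemma 5 with $K=0$ and with $Mr,M\kappa$ in place of $r,\kappa$. Let $\gamma=z/\rho$, which is deterministic and locally integrable on $[0,\tau)$. The contraction principle gives a solution on $[0,\tau)$ of
$$dY=\big(AY+F(Y)+\gamma(X-Y)\big)dt+\sigma(Y)\,dB,\qquad Y_0=y.$$
With $D=X-Y$ and $\sigma^\dagger=\sigma^*(\sigma\sigma^*)^{-1}$, this is the equation of Lemma 4 for $v=\gamma\sigma^\dagger(Y)D$.

Let $\Gamma(t)=\exp\int_0^t\gamma$. For fixed $t<\tau$, the mild equations show that $s\mapsto e^{(t-s)A}D_s$ has a version that is a continuous semimartingale on $[0,t]$. The product rule with $\Gamma$ gives
$$\begin{aligned}\Gamma(t)D_t={}&e^{tA}(x-y)+\int_0^t\Gamma(s)e^{(t-s)A}\big(F(X_s)-F(Y_s)+\sigma(X_s)u_s\big)ds\\&+\int_0^t\Gamma(s)e^{(t-s)A}\big(\sigma(X_s)-\sigma(Y_s)\big)dB_s.\end{aligned}$$

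The quantity $N(t)=\sup_{s\le t}\Gamma(s)\|D_s\|$ is finite. By Minkowski's inequality and the Itô isometry,
$$N(t)\le r+\kappa\int_0^t\Gamma w+\eta(T)N(t).$$
By (3.2), $(\Gamma\rho)'=M\kappa\Gamma w$ and $\rho(0)=Mr$. Hence
$$N(t)\le M\Big(r+\kappa\int_0^t\Gamma w\Big)=\Gamma(t)\rho(t).$$
So $\|D_t\|\le\rho(t)$ and $\|v_t\|\le z(t)$. By (3.3), Lemma 4 applies with $c_0=M^2C(p,M\kappa)r^2/T$. $\square$

## 6. Proof of Theorem 2

We use the Freidlin–Wentzell theorem in the following form ([Az]; see also [DZ, §5.6]). Let $dZ=b(Z)\,dt+\epsilon\,\Sigma(Z)\,dW$ in $\mathbb R^d$, with globally Lipschitz coefficients and a fixed starting point. Let $J(z)$ be the infimum of $\int_0^T|h|^2$ over controls $h$ that steer $\dot\varphi=b(\varphi)+\Sigma(\varphi)h$ from that point to $z$ at time $T$. Then for every Borel set $O$,
$$-\inf_{O^\circ}J\le\liminf_{\epsilon\to0}2\epsilon^2\log\mathbb P(Z_T\in O)\le\limsup_{\epsilon\to0}2\epsilon^2\log\mathbb P(Z_T\in O)\le-\inf_{\bar O}J.$$

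**Step 1: the extremal curve.** Let $\alpha,\theta,t_0$ be as in Section 3. If $p\ge p_*$, put $R(s)=1+\kappa^2s/(p-\kappa^2)$ on $[0,1]$. If $p<p_*$, put
$$R(s)=\begin{cases}1+\dfrac{\theta s}{(1-\theta)t_0},&0\le s\le t_0,\\[3mm] \dfrac{(s/t_0)^\theta}{1-\theta},&t_0\le s\le1.\end{cases}$$
In both cases
$$0\le\frac{sR'(s)}{R(s)}\le\theta,\qquad R(1)^2-\frac p{\kappa^2}\int_0^1R'^2=C(p,\kappa).\tag{6.1}$$
In the first case the identity is immediate, and $sR'/R\le\kappa^2/p\le\kappa^2/p_*=\theta$. In the second case $sR'/R$ increases to $\theta$ on $[0,t_0]$ and then stays constant. The identity follows from (3.4) and
$$R(1)^2=\frac{t_0^{-\alpha}}{(1-\theta)^2t_0},\qquad\frac1{\kappa^2}\int_0^1R'^2=\frac{t_0^{-\alpha}+\alpha-1}{(1-\theta)^2t_0}.$$

We claim that every $\varphi\in H^1(0,1)$ with $\varphi(0)=0$ satisfies
$$\int_{\{\varphi\ne R\}}\varphi'^2+\frac1{\kappa^2}\int_{\{\varphi=R\}}\varphi'^2\ge\varphi(1)^2.\tag{6.2}$$
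Indeed, $(\varphi^2/s)'=2\varphi\varphi'/s-\varphi^2/s^2\le\varphi'^2$ almost everywhere. On $\{\varphi=R\}$ we have $\varphi'=R'$ almost everywhere. There, with $q=sR'/R\le\theta$,
$$(\varphi^2/s)'=(R/s)^2(2q-1)\le(R/s)^2q^2/\kappa^2=\varphi'^2/\kappa^2,$$
because $\theta$ is the smaller root of $q^2-2\kappa^2q+\kappa^2$. Since $\varphi(s)^2/s\to0$ as $s\to0$, integration gives (6.2).

**Step 2: the equation.** Fix $k<K$. Put $s(t)=\ell_k(t)/\ell_k(T)$ and $c(t)=\int_0^te^{kt'/2}dt'$. Define a compact curve and a sequence of Lipschitz functions by
$$\mathcal C=\big\{\big(c(t),\,e^{kt/2}R(s(t))\big):0\le t\le T\big\},\qquad a_n(z)=1+(\kappa-1)\big(1-n\operatorname{dist}(z,\mathcal C)\big)_+.$$
Consider the system
$$dZ^1=\Big(1+\frac k2Z^1\Big)dt+\frac\epsilon n\,dW^1,\qquad dZ^2=\frac k2Z^2\,dt+\epsilon\,a_n(Z)\,dW^2.$$
Its first coordinate serves as a clock. The process $X=(nZ^1/\epsilon,\,Z^2/\epsilon)$ solves (1.1) with $A=0$ and
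$$F(x)=\Big(\frac n\epsilon,0\Big)+\frac k2x,\qquad\sigma(x)=\operatorname{diag}\big(1,\,a_n(\epsilon x_1/n,\epsilon x_2)\big).$$
We have $|h|\le|\sigma^*h|\le\kappa|h|$. The first inequality in (1.2) holds with the constant $k+\epsilon^2n^2(\kappa-1)^2$, which is at most $K$ for small $\epsilon$.

Suppose that (H) holds with the constant $C$ for all these equations. Apply it with $x=(0,1/\epsilon)$, $y=(0,0)$, and $f$ the indicator of the set where
$$|Z^2-e^{kT/2}R(1)|\le1/n.$$

From $Z_0=(0,1)$, the path along $\mathcal C$ ends in the interior of this set. It has cost $\kappa^{-2}\ell_k(T)^{-1}\int_0^1R'^2$. Let $J_n$ be the infimal cost of reaching the set from $Z_0=(0,0)$. Take logarithms in (H), multiply by $2\epsilon^2$, and let $\epsilon\to0$ with $n$ fixed. This gives
$$J_n-\frac p{\kappa^2\ell_k(T)}\int_0^1R'^2\le\frac C{\ell_K(T)}.\tag{6.3}$$

**Step 3: the limit $n\to\infty$.** By (6.3), the $J_n$ are bounded. Choose controlled paths $(c_n,\omega_n)$ from $(0,0)$ to the target set with cost at most $J_n+1/n$.

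The control enters the first coordinate with the factor $1/n$, so $c_n\to c$ uniformly. Along a subsequence, $\omega_n\to\omega$ uniformly and weakly in $H^1(0,T)$. The limit satisfies $\omega(0)=0$ and $\omega(T)=e^{kT/2}R(1)$.

For $n\ge m$ we have $a_n\le a_m$. Weak lower semicontinuity therefore gives, along the subsequence,
$$\liminf_nJ_n\ge\liminf_n\int_0^T\frac{(\omega_n'-k\omega_n/2)^2}{a_m(c_n,\omega_n)^2}\ge\int_0^T\frac{(\omega'-k\omega/2)^2}{a_m(c,\omega)^2}.$$

Write $\omega(t)=e^{kt/2}\varphi(s(t))$. Since $c$ is injective, $(c(t),\omega(t))\in\mathcal C$ exactly when $\varphi(s(t))=R(s(t))$. As $m\to\infty$, $a_m$ decreases to $1+(\kappa-1)1_{\mathcal C}$. By monotone convergence and a change of variables, the last integral tends to the left side of (6.2) divided by $\ell_k(T)$. Hence
$$\liminf_nJ_n\ge R(1)^2/\ell_k(T).$$

Combining this with (6.1) and (6.3), we get
$$\frac{C(p,\kappa)}{\ell_k(T)}\le\frac C{\ell_K(T)}.$$
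Letting $k\uparrow K$ gives $C\ge C(p,\kappa)$, a contradiction. $\square$

The examples belong to both Setting I and Setting II. Adding independent coordinates with $q_i=1$, $\lambda_i=i^2$ and $F_i(x)=kx_i/2$ for $i\ge3$ shows that $C(p,\kappa)$ is also optimal when $\dim H=\infty$.
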